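\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1\vspace{-.1in}}\end{center}\indent}
\newcommand{\subnumero}[1]{\pagebreak[1]\begin{center}{\em #1}\nopagebreak\end{center}}
\newcommand{\eop}{\hfill $/$\hspace*{-.1cm}$/$\hspace*{-.1cm}$/$\vspace{.1in}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Ff}{{\cal F}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Counting nonabelian cohomology: a dichotomy for finite homotopy field theories in all dimensions $d\geq 4$, and for the internal $\underline{Hom}$}

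\numero{Introduction}

This paper is about when nonabelian cohomology can actually be calculated. Simpson \cite{Simpson} defines the cohomology of a space $X$ with coefficients in an $n$-category $A$ as the internal $\underline{Hom}(\Pi_n(X),A)$, and his generalized Seifert-Van Kampen theorem builds it up one cell at a time. Topological field theory was among the intended applications. The foundations have since been settled (see \cite{BSP}), and for finite $A$ the cell-by-cell procedure is an algorithm. But it takes exponential time, whereas ordinary cohomology is computed in polynomial time by linear algebra. We would like to know where the boundary lies.

The basic numerical invariant is the size of the cohomology, possibly weighted by a phase. Let $A$ be a finite $n$-groupoid, let $\omega\in H^d(A;\QZ)$, and let $M$ be a closed oriented $d$-manifold. Put
$$
Z_{A,\omega}(M)=\sum_{[f]\in[M,A]}e^{2\pi i\langle f^*\omega,[M]\rangle}
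\prod_{j\geq1}|\pi_j(\Map(M,A),f)|^{(-1)^j}.
$$
These are the partition functions of the {\em finite homotopy field theories} of Dijkgraaf-Witten \cite{DW}, Yetter \cite{Yetter} and Quinn \cite{Quinn}. Our main result, Theorem \ref{main}, is a dichotomy for all of them. {\em For every $d\geq4$, every $A$ and every $\omega$, either $Z_{A,\omega}$ is computable in polynomial time on triangulations of any fixed degree, or it is $\#P$-hard on triangulations of some fixed degree.} The two cases are separated by an orthogonality property of the theory. The theorem also holds when the fields are coupled to the normal bundle and $\omega$ is replaced by a bordism invariant. The proof needs this generality even if one starts with $\omega=0$.

In several cases we make the criterion explicit. For Dijkgraaf-Witten theory and its analogues with $A=K(\pi,n)$, in every dimension $d\geq4$, the polynomial case is the one where $\pi$ is abelian and the action is quadratic (Corollary \ref{EM}). We also treat the internal $\underline{Hom}$ itself (Theorem \ref{hom}). Functors from a finitely presented $n$-category to a fixed finite $n$-category $A$ can be counted in polynomial time if $A$ is an $n$-groupoid whose components are $H$-spaces, and for every other $A$ the problem is $\#P$-hard.

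The number $Z_{A,\omega}(M)$ is a state sum, and Cai and Chen \cite{CaiChen} have proved a dichotomy for state sums. It does not answer our question, because its hard instances need not be manifolds. On a manifold, Poincar\'e duality makes the high homotopy groups of $A$ act as Lagrange multipliers for the low ones, and this can remove the nonabelian part of the problem altogether. So our first step is to trade each homotopy group above the middle dimension for a dual group below it. After that, gluing along complexes of dimension less than $\lfloor d/2\rfloor$ can be imitated by surgery, and this gives the hardness half. The algorithm has two further difficulties. The dual action is no longer given by a cocycle, so we evaluate it through the Pontryagin-Thom construction. And the homotopy group in the middle dimension cannot be treated as a variable of the state sum. We integrate it out by a Gauss sum, and we find the set where that sum is nonzero by sweeping across the manifold and comparing doubles.

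Here is the earlier work closest to ours, with the ideas we have taken from it.
\newline
---In dimension $3$, Bridges and Samperton \cite{BS} conjectured a dichotomy for the Turaev-Viro and Reshetikhin-Turaev invariants, and Galindo \cite{Galindo} proved it. Our theorem is the counterpart in the higher dimensions, for finite homotopy theories.
\newline
---When $A=BG$ and $\omega=0$ one is counting homomorphisms to $G$. Hardness results for this are due to Kuperberg and Samperton \cite{KS} and to Samperton and Wei\ss{} \cite{SW}, among others.
\newline
---Homotopy classes of maps in the stable range are computed in polynomial time in \cite{CKMVW}. Manin \cite{Manin} showed that rational $H$-space structures govern decidability of the extension problem.
\newline
---All our hardness proofs end in the theorem of Bulatov and Grohe \cite{BG}. The frames of \S\ref{frames} and the method of finding a Mal'tsev operation are those of Bulatov-Dalmau \cite{BD} and Dyer-Richerby \cite{DR}. The elimination of variables by orthogonality is that of Cai and Chen; see also \cite{LiuMeng}.
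\newline
---The duality of \S\ref{duality} is a twisted, fibrewise form of the finite electromagnetic duality of Freed-Teleman \cite{FT} and Y.~L.~Liu \cite{Liu}. In dimension $4$ the resulting reduction to gauge theory is familiar from \cite{LKW} and \cite{JF}. Theories twisted by bordism characters, and their relation to surgery, are studied by Reutter and Schommer-Pries \cite{RSP}.

We should say what is not proved. The general algorithm needs a bound on the degree of the triangulation, although the algorithms in \S\S\ref{internal}--\ref{examples} do not. It uses finite tables depending on the theory and the bound, and we only prove that these exist. We do not know whether the criterion of Theorem \ref{main} is decidable.

\numero{Preliminaries}

Fix $d\geq4$ and put $k=\lfloor d/2\rfloor$, so that
$$
k\geq2,\qquad 2k\leq d\leq 2k+1<3k .
$$
Manifolds are compact, oriented and piecewise linear. The {\em degree} of a triangulation is the largest number of edges at a vertex. A {\em complex} is a finite $\Delta$-complex, and it is {\em low} if its dimension is less than $k$. Hardness refers to polynomial-time Turing reductions, and numbers are computed exactly in a fixed cyclotomic field. We write $e(t)=e^{2\pi it}$.

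A space $Y$ is {\em $\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite. For a function $h$ on $\pi_0Y$ put
$$
\int_Yh=\sum_{y\in\pi_0Y}h(y)\prod_{j\geq1}|\pi_j(Y,y)|^{(-1)^j},
\qquad |Y|=\int_Y1 .
$$
By the long exact sequence of homotopy groups, Fubini's formula holds for fibrations of $\pi$-finite spaces.

\subnumero{Theories and amplitudes}

A {\em theory} $(B,\theta)$ is a fibration $B\rightarrow BSPL$ with $\pi$-finite fibre $F$, together with a homomorphism $\theta:\pi_d(MB)\rightarrow\QZ$. Here $MB$ is the Thom spectrum. Its homotopy groups are finitely generated, so $\theta$ has finite image. The theory is {\em connected} if $F$ is. A pair $(A,\omega)$ gives a theory with $B=BSPL\times A$.

A {\em cycle} is a complex $X$ with a map $\tau:X\rightarrow BSPL$ and a class $\rho\in\pi_d(X^\tau)$ in its Thom spectrum. We write $-X$ for $(X,\tau,-\rho)$. When cycles are glued together we add their classes. A closed $d$-manifold is a cycle by means of its stable normal bundle and its Pontryagin-Thom class.

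A {\em field} on $X$ is a lift $g:X\rightarrow B$ of $\tau$. The fields form a $\pi$-finite space $\Ff(X)$, and we abbreviate $\theta(g_*\rho)$ to $\theta(g)$. If $f$ is a field on a subcomplex $K\subset X$, its {\em amplitude} is
$$
Z(X;f)=\int_{\{g\in\Ff(X)\,:\,g|_K=f\}}e(\theta(g)).
$$
This depends only on the homotopy class of $f$. For $K=\emptyset$ we get the partition function $Z(X)$, which is $Z_{A,\omega}(X)$ in the case of the introduction. The functor $\Ff$ takes homotopy pushouts to homotopy fibre products, and we have
$$
Z(X\cup_KX';f)=Z(X;f)\,Z(X';f),\qquad Z(-X;f)=\overline{Z(X;f)} .
$$

For computation we need a finite model. A {\em base} is a complex $\Mm$ with a map to $BSPL$. Represent the pullback of $B$ by a minimal Kan fibration over the simplicial set generated by $\Mm$. Its simplices lying over the simplices of $\Mm$ form a finite complex $B_\Mm$. If $X$ maps to $\Mm$ by a map of $\Delta$-complexes, a {\em labeling} of $X$ is a map of $\Delta$-complexes $X\rightarrow B_\Mm$ over $\Mm$. Every field which is a labeling on a subcomplex is homotopic, relative to that subcomplex, to a labeling. For a labeling $f$ of $K\subset X$ put
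$$
S(X;f)=\sum e(\theta(g)),
$$
the sum being over the labelings $g$ of $X$ which extend $f$. The following is the usual state sum formula (compare \cite{FMP}).

\begin{lemma}
\label{statesum}
Suppose the theory is connected, and put $w_j=\prod_{i>j}|\pi_iF|^{(-1)^{i-j}}$. If $X$ has $n_j$ simplices of dimension $j$ outside $K$, then
$Z(X;f)=S(X;f)\prod_jw_j^{n_j}$.
\end{lemma}
{\em Proof:}
Add the simplices one at a time. The space of extensions of a labeling over a $j$-simplex is empty or equivalent to $\Omega^jF$. Each of its components has cardinality $w_j$ and, by minimality, contains exactly one labeling. Apply Fubini's formula.
\eop

\subnumero{Two quoted results}

The first is due to Bulatov and Grohe \cite{BG}; for vertex weights see also \cite{GCD}.

\begin{proposition}
\label{BG}
Let $H$ be a symmetric matrix with nonnegative real algebraic entries, and let $w$ be a positive algebraic function on its index set. Suppose that
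$0<H(u,u')^2<H(u,u)H(u',u')$ for some $u,u'$. Then the function of a connected graph $\Gamma=(V,E)$ given by
$$
\sum_{(u_v)_{v\in V}}\ \prod_{v\in V}w(u_v)\prod_{vv'\in E}H(u_v,u_{v'})
$$
is $\#P$-hard.
\end{proposition}

Call a function on an abelian group {\em quadratic} if all its third differences vanish.

\begin{proposition}
\label{gauss}
Fix a finite abelian group $\pi$ and an integer $m$. Suppose we are given generators of a subgroup $V\subset\pi^n$, and a quadratic function $q:V\rightarrow\frac1m\mathbb Z/\mathbb Z$ which can be evaluated in polynomial time. Then $\sum_{v\in V}e(q(v))$ can be computed in polynomial time.
\end{proposition}
{\em Proof:}
Let $v_1,\ldots,v_s$ be the generators and put $l=2m|\pi|$. Newton's formula writes $q(\sum x_iv_i)$ as $p(x)/l$, where $p$ is an integer polynomial of degree at most $2$ which we can compute. The sum of $e(p(x)/l)$ over $(\mathbb Z/l)^s$ is computable in polynomial time by \cite{CCLL}. It is $l^s/|V|$ times our sum.
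\eop

\numero{The dichotomy}

We need three definitions. For the first, suppose that $F$ is connected and $\pi_iF=0$ for $i>k$. Let $B\rightarrow B_{low}$ be the fibrewise $(k-1)$-st Postnikov section, and call a lift to $B_{low}$ a {\em low field}. The fibres of $B\rightarrow B_{low}$ are spaces $K(\pi,k)$, where $\pi=\pi_kF$ is a local system on $B_{low}$. When $d=2k$, give $S^k\times S^k$ the product of the bounding framings, and for $a,b\in\pi$ map it into one such fibre by the class which is $a$ on the first sphere and $b$ on the second. Let $\beta(a,b)$ be the value of $\theta$ on the result. It is bilinear by Lemma \ref{stems} below.

A theory is {\em reduced} if $F$ is connected, $\pi_iF=0$ for $i>k$, and, when $d$ is even, $\beta$ is nondegenerate.

\begin{proposition}
\label{reduction}
For every theory there are finitely many reduced theories $(B_\alpha,\theta_\alpha)$ and positive rational numbers $c_\alpha$ such that
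$$
Z(M)=\sum_\alpha c_\alpha^{\chi(M)}Z_\alpha(M)
$$
for all closed connected $d$-manifolds $M$.
\end{proposition}

Second, a cycle is {\em admissible} if it is homotopy equivalent, compatibly with $\tau$ and $\rho$, to one obtained from a closed $d$-manifold by attaching cells of dimension at most $k$. The manifold may be empty, so a complex of dimension at most $k$ with $\rho=0$ is admissible. Admissible cycles are closed under $X\mapsto-X$ and under disjoint union. They are also closed under pushout along a low subcomplex $K\subset X$ and a map $K\rightarrow X'$ over $BSPL$, because $K\times[0,1]$ has dimension at most $k$.

Third, let $K$ be a low complex over $BSPL$, let $L\subset K$ be a subcomplex, and let $X$ be an admissible cycle containing $K\cup_LK$. For fields $f,f'$ on $K$ put
$$
G(f,f')=Z(X;f\cup f')\ \ \mbox{if } f|_L=f'|_L,\qquad G(f,f')=0\ \ \mbox{otherwise}.
$$
We call $G$ a {\em Gram kernel} if it is Hermitian and positive semidefinite, that is, if it is the matrix of inner products of a family of vectors. A reduced theory is {\em balanced} if for every Gram kernel any two of these vectors are proportional or orthogonal:
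$$
|G(f,f')|^2\in\{0,\ G(f,f)\,G(f',f')\}.
$$
Over a base, both positivity and this condition may be tested on labelings. Indeed, we can first deform the common restriction to $L$ into a labeling, and then deform each field relative to $L$.

\begin{theorem}
\label{main}
Let $(B,\theta)$ be a theory in dimension $d\geq4$, and let $(B_\alpha,\theta_\alpha)$ be as in Proposition \ref{reduction}.
\newline
(a)---If every $(B_\alpha,\theta_\alpha)$ is balanced then, for each $b$, the partition function $Z(M)$ of a closed oriented $d$-manifold can be computed in polynomial time from a triangulation of degree at most $b$.
\newline
(b)---Otherwise there is a $b$ for which this problem is $\#P$-hard.
\end{theorem}

We prove Proposition \ref{reduction} in \S\ref{duality}, part (b) in \S\ref{surgery}, and part (a) in \S\S\ref{frames}--\ref{algorithm}. Balance will often be used in the following form.

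\begin{lemma}
\label{rows}
Suppose the theory is balanced. Let $X$ be an admissible cycle over a base, with low subcomplexes $K$ and $K'$. Form the matrix $S(X;f\cup f')$ indexed by the labelings of $K$ and of $K'$, with entry $0$ when they disagree on $K\cap K'$. Then any two rows are proportional or orthogonal.
\end{lemma}
{\em Proof:}
The inner products of the rows are the sums $S$ for the admissible cycle $X\cup_{K'}(-X)$ and its subcomplex $K\cup_{K\cap K'}K$. By Lemma \ref{statesum} they form a positive multiple of a Gram kernel.
\eop

\numero{Duality above the middle dimension}
\label{duality}

Let $\Sph$ be the sphere spectrum and $I$ its Brown-Comenetz dual \cite{BC}, so that $[Y,I]=\Hom(\pi_0Y,\QZ)$ for every spectrum $Y$. Thus $\pi_0I=\QZ$, the positive homotopy groups of $I$ vanish, and the negative ones are finite. We regard $\theta$ as a map $MB\rightarrow\Sigma^dI$.

\begin{lemma}
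\label{stems}
Let $Y=K(\pi,j)$ with $j\geq2$. The reduced stable homotopy group $\pi_i^s(Y)$ vanishes for $j<i<2j$. The group $\pi^s_{2j}(Y)$ is generated by the classes of the maps $S^j\times S^j\rightarrow Y$ given by pairs $(a,b)\in\pi^2$, with the bounding framings. These classes are bilinear in $(a,b)$.
\end{lemma}
{\em Proof:}
Use the Hopf fibration $Y*Y\rightarrow\Sigma Y\rightarrow K(\pi,j+1)$. Its fibre is $2j$-connected, with $\pi_{2j+1}=\pi\otimes\pi$. By Freudenthal's theorem $\pi_{i+1}(\Sigma Y)\rightarrow\pi_i^s(Y)$ is onto for $i\leq2j$. This gives the vanishing, and shows that $\pi^s_{2j}$ is generated by the Hopf constructions on the pairs $(a,b)$, which are bilinear. The Hopf construction and the bounding framing give, up to sign, the same stable splitting of the top cell of $S^j\times S^j$, namely the one which projects to zero in both factors.
\eop

\begin{lemma}
\label{dual}
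Let $(B,\theta)$ be a connected theory and let $B\rightarrow B'$ be a fibration over $BSPL$ with fibre $K(\pi,j)$, where $\pi$ is finite. Suppose that either $2j>d$, or else $2j=d$ and $\theta$ vanishes on the classes of Lemma \ref{stems} in the fibre. Then there is a theory $(B^\vee,\theta^\vee)$ with a map $B^\vee\rightarrow B'$ such that
$$
Z_B(M)=|\pi|^{(-1)^j\chi(M)}Z_{B^\vee}(M)
$$
for all closed $M$. The fibre of $B^\vee\rightarrow B'$ is $K(\Hom(\pi,\QZ),d-j-1)$ if $j<d$, and is empty or contractible if $j\geq d$.
\end{lemma}
{\em Proof:}
We work with spectra parametrized by $x\in B'$. Let $Y_x$ be the fibre of $B$ at $x$. Let $L_x$ be the stable sphere at $x$, so that $MB'$ is the colimit of the $L_x$, and put $J_x=\Hom(L_x,\Sigma^dI)$. Then $\theta$ is a family of maps $\theta_x:\Sigma^\infty_+Y_x\rightarrow J_x$.

The fibre of $\Sigma^\infty_+Y_x\rightarrow\Sph$ has lowest Postnikov section $E_x=\Sigma^jH\pi_x$. Let $C_x$ be its $j$-connected cover, and let $P_x$ be the cofibre of $C_x\rightarrow\Sigma^\infty_+Y_x$. We get a cofibre sequence
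$$
E_x\rightarrow P_x\rightarrow\Sph .
$$
The natural map from $Y_x$ to the space of splittings $\Sph\rightarrow P_x$ is an equivalence, since after choosing a base point it is the usual map $K(\pi,j)\rightarrow\Omega^\infty\Sigma^jH\pi$.

By Lemma \ref{stems}, $C_x$ has no homotopy below degree $2j\geq d$. So $\Map(C_x,J_x)$ is the discrete space $\Hom(\pi_dC_x,\QZ)$, and our hypothesis says that $\theta_x$ is zero in it. Hence $\theta_x$ factors through $P_x$ with a contractible space of choices, and we obtain a family $\theta_x:P_x\rightarrow J_x$.

Define the fibre of $B^\vee$ at $x$ to be the space of null-homotopies of the restriction of $\theta_x$ to $E_x$. Since $\Hom(E_x,J_x)\simeq\Sigma^{d-j}H\Hom(\pi,\QZ)$, it has the stated form. Such a null-homotopy is the same as a factorization of $\theta_x$ through a map $\Sph\rightarrow J_x$. These maps define $\theta^\vee:MB^\vee\rightarrow\Sigma^dI$.

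By Fubini's formula it is enough to compare the two integrals over the lifts of a fixed field $M\rightarrow B'$. Take sections over $M$, and pull back along the unit $\Sph\rightarrow\Gamma(M;\Sph)$. This gives a cofibre sequence $\Ee\rightarrow\Pp\rightarrow\Sph$ with $\pi_m\Ee=H^{j-m}(M;\pi)$. Let $\kappa\in\pi_{-1}\Ee$ be its boundary class. Evaluation on the Pontryagin-Thom class is a map $\Gamma(M;J)\rightarrow I$, so we also have $\vartheta:\Pp\rightarrow I$. Let $\lambda:\pi_0\Ee\rightarrow\QZ$ be its restriction to $\Ee$.

The lifts to $B$ are the splittings $s:\Sph\rightarrow\Pp$, and the action of $s$ is $\vartheta s\in\pi_0I$. Splittings exist exactly when $\kappa=0$. They then form a torsor under $\Omega^\infty\Ee$, and translation by $v$ adds $\lambda(v)$ to the action. So the first integral vanishes unless $\kappa=0$ and $\lambda=0$, in which case it is $|\Omega^\infty\Ee|\,e(\vartheta s)$.

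By Atiyah duality, $\Gamma(M;\Hom(E,J))\rightarrow\Hom(\Ee,I)$ is an equivalence. On homotopy groups this is Poincar\'e duality with coefficients in $\pi$. So the lifts to $B^\vee$ are the null-homotopies of $\vartheta|_\Ee$, and the action of a lift is the resulting map $\Sph\rightarrow I$. Null-homotopies exist exactly when $\lambda=0$. They then form a torsor under $\Map(\Sigma\Ee,I)$, and translation by a character $v$ of $\pi_{-1}\Ee$ adds $\pm v(\kappa)$ to the action. So the second integral also vanishes unless $\kappa=0$ and $\lambda=0$, in which case it is $|\Map(\Sigma\Ee,I)|\,e(\vartheta s)$.

Finally $\pi_i\Map(\Sigma\Ee,I)$ is dual to $\pi_{-1-i}\Ee$, so
$$
\frac{|\Omega^\infty\Ee|}{|\Map(\Sigma\Ee,I)|}
=\prod_{m\in\mathbb Z}|H^{j-m}(M;\pi)|^{(-1)^m}=|\pi|^{(-1)^j\chi(M)} .
$$
\eop

{\em Proof of Proposition \ref{reduction}:}
For connected $M$, the partition function is a sum over the components of $B$. So suppose $B$ is connected and not reduced, and let $\pi_jF$ be the highest nonzero homotopy group.

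If $j>k$, apply Lemma \ref{dual} with $B'$ the $(j-1)$-st Postnikov section. Since $d-j-1<k$, the fibre of $B^\vee\rightarrow BSPL$ has no homotopy in degrees $j$ and higher.

Otherwise $j=k$, $d=2k$, and the left radical $\pi'\subset\pi$ of $\beta$ is nonzero. It is a local subsystem, so we can factor $B\rightarrow B'\rightarrow B_{low}$ with fibres $K(\pi',k)$ and $K(\pi/\pi',k)$. Apply Lemma \ref{dual} to the first map. The fibre of $B^\vee\rightarrow BSPL$ has no homotopy above degree $k$, and on each component its $\pi_k$ injects into $\pi/\pi'$.

In both cases the pair $(j,|\pi_j|)$ decreases lexicographically on every component, so the process stops.
\eop

\numero{Compatibility with surgery}
\label{surgery}

A reduced theory does not distinguish between attaching a cell of dimension at most $k$ and doing the corresponding surgery.

\begin{lemma}
\label{trace}
Suppose the theory is reduced. Let $W$ be a $(d+1)$-manifold obtained from $M_0\times[0,1]$, with $M_0$ closed, by attaching handles of index at most $k$. Let $M$ be its upper end, and make $W$ a cycle using the common class of its two ends. Then $W$ and $M$ have equivalent spaces of low fields, and for every function $h$ of the homotopy class of the low field,
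$$
\int_{\Ff(M)}h\cdot e(\theta)=\int_{\Ff(W)}h\cdot e(\theta).
$$
\end{lemma}
{\em Proof:}
Seen from $M$, the handles have index at least $d+1-k$. Low fields extend uniquely (up to contractible choice) over cells of dimension at least $k+1$, and fields do so over cells of dimension at least $k+2$. This proves the first statement, and also the second when $d$ is odd.

Let $d=2k$. Attach the $k$-handles last, and let $S_1,\ldots,S_m\subset M$ be their belt spheres, with disjoint neighborhoods $S_i\times D^k$. A field $g$ on $M$ has an obstruction $o_i(g)\in\pi$ to extension over the disc bounded by $S_i$. The map $\Ff(W)\rightarrow\Ff(M)$ is the inclusion of the components on which all the $o_i$ vanish. We show that the other components cancel.

Fix a low field. The homotopy classes of its lifts, if there are any, form a torsor under $H^k(M;\pi)$, and they all have the same weight. Let $u_i$ be the Thom class of $S_i$. For $a\in\pi$, adding $au_i$ to $g$ changes none of the obstructions, because the spheres are disjoint and have trivial normal bundles.

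The fields $g$ and $g+au_i$ agree outside $S_i\times D^k$. So the difference of their bordism classes is the class of the double $S^k\times S^k$ of this neighborhood. The neighborhood lies in a handle, which is contractible. Hence the double has the bounding framing and a constant low field, and its field is given by the pair $(o_i(g),a)$, up to signs. Therefore
$$
\theta(g+au_i)-\theta(g)=\pm\beta(o_i(g),a).
$$
If $o_i(g)\neq0$ this is a nontrivial character of $a$, and the sum over $a$ vanishes.
\eop

\subnumero{Proof of Theorem \ref{main}(b)}

Suppose $(B_1,\theta_1)$ is not balanced, and let $X$, $K$, $L$, $G$ show this. Put
$$
n(f_1,f_2)=G(f_1,f_1)\,G(f_2,f_2),\qquad r(f_1,f_2)=|G(f_1,f_2)|^2/n(f_1,f_2),
$$
the second being defined where $n\neq0$. Then $0\leq r\leq1$, and $r=1$ means that the two vectors are proportional. There are $f,f'$ with $0<r(f,f')<1$. Put $\tilde K=K\cup_LK$. On pairs which agree over $L$, the functions $n$ and $r$ depend only on the class in $\pi_0\Ff(\tilde K)$.

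{\em Step 1: a matrix.}
Let $K^{(4)}$ be the union along $L$ of four copies $K_1,K_2,K_1',K_2'$ of $K$. For $i=1,2$, attach along $K_i\cup_LK_i'$ a total of $4m$ cycles: $m$ copies of $X$, $m$ copies of $-X$, and the same again with the two copies of $K$ exchanged. Call the resulting admissible cycle $\tilde X$. In any theory its amplitude on $K^{(4)}$ is
$$
\prod_{i=1,2}|Z(X;f_i\cup f_i')\,Z(X;f_i'\cup f_i)|^{2m}.
$$
The unprimed and primed halves give two maps $\tilde K\rightarrow\tilde X$. For the theory $B_\alpha$ and $u,u'\in\pi_0\Ff(\tilde K)$, let $w_\alpha(u)$ be the cardinality of the component $u$. Let $H_\alpha(u,u')$ be the integral of $e(\theta_\alpha)$ over the homotopy fibre of $\Ff(\tilde X)\rightarrow\Ff(\tilde K)^2$ at $(u,u')$. Then $w_\alpha(u)w_\alpha(u')H_\alpha(u,u')$ is the integral of the displayed function over the components of $\Ff(K^{(4)})$ above $(u,u')$. So every $H_\alpha$ is symmetric and nonnegative.

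Now take $\alpha=1$, $u=(f,f)$ and $u'=(f,f')$. After rescaling rows and columns by the positive numbers $w_1n^{-2m}$, the entries of $H_1$ on $\{u,u'\}$ become integrals of
$$
\big(r(f_1,f_1')\,r(f_2,f_2')\big)^{2m}
$$
over spaces which do not depend on $m$. The two diagonal entries are bounded below by a positive constant, because of the points where $f_i'=f_i$. The off-diagonal entry is positive, because of the point $(f,f,f,f')$. It tends to zero as $m\rightarrow\infty$. For if $r(f_i,f_i')=1$ for both $i$, then $r(f_1,f_2)=r(f_1',f_2')$, whereas $r(u)=1>r(u')$. So we can fix $m$ such that
$$
0<H_1(u,u')^2<H_1(u,u)\,H_1(u',u').
$$
Finally, make $\tilde X$ connected by adding $1$-cells. This multiplies each $H_\alpha$ by a positive constant.

{\em Step 2: a manifold.}
By surgery below the middle dimension (\cite{Wall}, Chapter 1), the cells of the admissible cycle $\tilde X$ can be realized by handles. Thus $\tilde X$ is equivalent to a manifold $W$ as in Lemma \ref{trace}. Its upper end $M$ is connected, and the two maps from $\tilde K$ deform into $M$. The class of a field on the low complex $\tilde K$ is determined by its low field. So by Lemma \ref{trace}, $M$ gives the same matrices $H_\alpha$ as $\tilde X$.

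Let $U$ be a $d$-dimensional handlebody with handles of index less than $k$, homotopy equivalent to $\tilde K$ and having the given normal bundle. By the immersion theorem \cite{HP}, each of our two maps, with its identification of bundles, is realized by an immersion of $U$ in $M$ and also by an immersion of $-U$. Since $2(k-1)<d$, we can put the four spines in general position and shrink, to get four disjoint embeddings. Fix a triangulation of $M$ which induces the same triangulation on the four copies.

{\em Step 3: graphs.}
Let $\Gamma=(V,E)$ be a connected graph with at least one edge. Take a copy of $M$ for each edge, and assign the two maps from $\tilde K$ to its two ends. At each vertex, put the incident ends in a linear order. For each two consecutive ends, remove the interior of $U$ at the earlier one and the interior of $-U$ at the later one, and glue the boundaries. The result is a closed connected manifold $M_\Gamma$. After two barycentric subdivisions it is a simplicial complex, of size linear in $|E|$ and of degree bounded independently of $\Gamma$.

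Each gluing is the effect of attaching $U\times[0,1]$ along its two ends, that is, of attaching handles of index at most $k$. The trace is homotopy equivalent to the copies of $M$ joined by cylinders on $\tilde K$. So Lemma \ref{trace} and Fubini's formula give
$$
Z_\alpha(M_\Gamma)=\sum_{(u_v)}\ \prod_{v\in V}w_\alpha(u_v)\prod_{vv'\in E}H_\alpha(u_v,u_{v'}).
$$
There are $2|E|-|V|$ gluings, so $\chi(M_\Gamma)$ is a linear form in $|V|$ and $|E|$. The factor $c_\alpha^{\chi(M_\Gamma)}$ can therefore be absorbed into $w_\alpha$ and $H_\alpha$. Since $\Gamma$ is connected, $Z(M_\Gamma)$ is then the partition function on $\Gamma$ of the direct sum of the matrices $H_\alpha$. It is $\#P$-hard by Proposition \ref{BG}.
\eop

\numero{The Mal'tsev operation}
\label{frames}

In this section and the next, the theory is reduced and balanced. Fix a base $\Mm$, and let $\Lambda$ be the finite set of simplices of $B_\Mm$ of dimension less than $k$. A labeling of a low complex is a tuple of elements of $\Lambda$. A {\em Mal'tsev operation} is a map $\varphi:\Lambda^3\rightarrow\Lambda$ such that
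$$
\varphi(a,a,b)=b,\qquad\varphi(a,b,b)=a .
$$
It acts on tuples coordinatewise. We call a set of tuples {\em closed} if it is stable under $\varphi$.

\begin{lemma}
\label{maltsev}
There is a Mal'tsev operation with the following property. For every admissible cycle $X$ over $\Mm$ and every low subcomplex $K$, the set of labelings $f$ of $K$ with $S(X;f)\neq0$ is closed. The operation can be taken to commute with face maps on labels lying over the same simplex of $\Mm$.
\end{lemma}
{\em Proof:}
Let $P$ be the $(k-1)$-skeleton of $B_\Mm\times_\Mm B_\Mm\times_\Mm B_\Mm$. We look for $\varphi$ as a labeling of $P$. On triples which do not lie over one simplex of $\Mm$, we extend it in any way which satisfies the two identities.

A {\em test} consists of $K\subset X$ and three labelings of $K$ with nonzero sum $S$. They define a map $\iota:K\rightarrow P$, and $\varphi$ passes the test if $S(X;\varphi\iota)\neq0$. There are only finitely many labelings of $P$. So it is enough to find one which satisfies the identities and passes a given finite list of tests $(X_i,K_i,\iota_i)$.

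Attach $X_i$ and $-X_i$ to $P$ along $\iota_i$, for every $i$. This gives an admissible cycle $X'$, and for a labeling $g$ of $P$,
$$
S(X';g)=\prod_i|S(X_i;g\iota_i)|^2\geq0 .
$$
This is positive when $g$ is one of the three projections. Let $P_1$ and $P_2$ be the subcomplexes of triples $(a,a,b)$ and $(a,b,b)$. On each of them, write $a$ and $b$ for the two evident labelings. Consider the matrix of Lemma \ref{rows} for $P_1,P_2\subset X'$. Its entries are nonnegative, and the three projections show that the entries $(a,a)$, $(a,b)$ and $(b,b)$ are positive. So the rows $a$ and $b$ are not orthogonal. They are therefore proportional, and the entry $(b,a)$ is positive. Any $g$ which contributes to that entry is the required $\varphi$.
\eop

\subnumero{Frames}

We recall the method of \cite{BD} and \cite{DR}, with a proof, because we need it for equivalence relations which are given only by a test. Here $\varphi$ is any fixed Mal'tsev operation on a fixed finite set $\Lambda$.

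A {\em fork} of a closed set $R\subset\Lambda^n$ is a triple $(i,a,b)$ for which there are $u,v\in R$ that agree before position $i$ and have $u_i=a$, $v_i=b$. We allow $a=b$, and we call $(u,v)$ a witness. A {\em frame} for $R$ is a subset consisting of one witness for each fork. It has $O(n)$ elements. Dropping the last coordinate gives a frame for the projection of $R$.

A frame generates $R$ efficiently. Suppose $x,y\in R$ agree before position $i$, and let $(u,v)$ witness $(i,y_i,x_i)$. Then $\varphi(y,u,v)$ agrees with $x$ through position $i$. So we reach any $x\in R$ from the frame in at most $n$ applications of $\varphi$. If $x\notin R$ the procedure fails, so it also tests membership.

\begin{lemma}
\label{refine}
Let $R$ be closed, with a given frame. Let $\sim$ be an equivalence relation on $R$ which is closed as a subset of $R^2$ and has a bounded number of classes. Let $R'\subset R$ be a closed union of classes. Then a frame for $R'$ can be computed in polynomial time, using tests for $\sim$ and for membership in $R'$. After this computation, the class of any element of $R$ can be found in polynomial time without further tests.
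\end{lemma}
{\em Proof:}
The operation $\varphi$ descends to $R/\!\sim$. Sort the frame into classes, and apply $\varphi$ to representatives until no new class appears. This gives a representative of every class and the table of $\varphi$ on $R/\!\sim$. The class of any $x$ is now found by running its expression in terms of the frame through the table. Test the representatives to see which classes lie in $R'$.

In the same way, given generators of a closed $R_1\subset R$, we can list the values taken on $R_1$ by the class together with any two coordinates, and find an element of $R_1$ for each value. Call this {\em searching} $R_1$.

Next, for $u\in R$ and a position $i$, we can find a frame for the set $R_{u,i}$ of elements of $R$ which agree with $u$ before $i$. Fix the coordinates one at a time. Suppose $R_1$ has a known frame and is constant before position $j$, and let $R_2=\{x\in R_1:x_j=u_j\}$. The forks of $R_2$ at positions up to $j$ are witnessed by $(u,u)$. For a fork $(l,a,b)$ of $R_1$ with $l>j$ and witness $(v,v')$, search for $x\in R_2$ with $x_l=a$. If there is none, this is not a fork of $R_2$. If there is one, $(x,\varphi(x,v,v'))$ is a witness in $R_2$.

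Finally, given $(i,a,b)$, search $R$ for $u\in R'$ with $u_i=a$. Then search $R_{u,i}$ for $v\in R'$ with $v_i=b$. If $(i,a,b)$ is a fork of $R'$, with witness $(x,x')$, both searches succeed, since $\varphi(u,x,x')$ is a possible $v$.
\eop

In particular we can compute a frame for the set of all labelings of a low complex. Start from the product of the sets of labels over the individual simplices, for which a frame is obvious, and impose the face relations one at a time. At each step, $\sim$ is agreement on the two coordinates concerned.

\numero{The algorithm}
\label{algorithm}

We now prove Theorem \ref{main}(a). The partition function is multiplicative over the components of $M$. So by Proposition \ref{reduction} it is enough to treat one reduced balanced theory. The degree bound $b$ is fixed.

\subnumero{Tiles}

\begin{lemma}
\label{grid}
There are constants $N$ and $C$ with the following property. From a closed $d$-manifold $M$ with $n$ vertices and degree at most $b$, one can compute in polynomial time a subdivision and a simplexwise linear embedding in $[0,n]^N$, with integral vertices and edges of length at most $C$.
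\end{lemma}
{\em Proof:}
Number the vertices $1,\ldots,n$. Color them greedily with $b^2+1$ colors so that vertices of the same color have disjoint closed stars. For each color $i$ define two simplexwise linear functions. The function $x_i$ is $1$ at the vertices of color $i$ and $0$ at the others. The function $y_i$ is equal to the number $v$ on the closed star of each vertex $v$ of color $i$, and is $0$ at the remaining vertices.

Take the $n$-fold edgewise subdivision. Its vertices are the points with barycentric coordinates in $\frac1n\mathbb Z$, and along an edge each coordinate changes by at most $1/n$. Send each new vertex to $(nx_i,\lfloor y_i\rfloor)_i$ and extend linearly. The edges have bounded length. Where $x_i>0$, the second coordinate is the number of the vertex of color $i$ in the carrying simplex. So the image of a point determines its carrying simplex and its barycentric coordinates.
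\eop

Add zero coordinates to make $N>3d$. Translate the unit cubical grid by a fixed generic rational vector, so that it is transverse to every simplex with integral vertices and edges of length at most $C$. Near a face $t$ of codimension $i$, the manifold $M$ is then a product of $M\cap t$ with $\mathbb R^i$, compatibly with the grid. In particular $M\cap t$ is a proper submanifold of $t$.

A {\em tile} is a pair $(t,M\cap t)$ with its normal orientation, taken up to translation. Only finitely many tiles occur, for all inputs together. By induction on dimension, choose for each tile an ordered triangulation and a normal disc bundle of $M\cap t$, extending those chosen on its faces. This is possible because the codimension is in the stable range \cite{HW}, \cite{RS}. The tiles are the cells of a finite cubical complex $T$. Their submanifolds form a complex $\Mm\subset T$ with an oriented disc bundle, and we take this as our base.

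A {\em tiled} ball or sphere is an oriented cubical $N$-ball or $N$-sphere with a cubical map to $T$. It contains the preimage of $\Mm$, a complex over $\Mm$ which we call {\em its manifold}. The input $M$ is the manifold of a tiled box, and hence of a tiled sphere, of polynomial size. All our other tiled balls and spheres will be obtained by gluing copies of parts of this box. By the product structure near the faces, their manifolds are indeed $d$-manifolds, with normal bundle pulled back from $\Mm$.

\begin{lemma}
\label{evaluate}
Let $M'$ be the manifold of a tiled sphere $\Sigma$. Then $\theta(g)$ can be computed in polynomial time for a labeling $g$ of $M'$. So can $S(M';f)$, for a labeling $f$ of the $(k-1)$-skeleton.
\end{lemma}
{\em Proof:}
The tiles equipped with a labeling form a finite cubical complex $T_B$. The Pontryagin-Thom collapse on each tile, followed by $\theta$, gives one fixed map
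$$
T_B\rightarrow Q:=\mbox{the base component of }\Omega^\infty\Sigma^NI .
$$
A labeling $g$ gives a cubical map $\Sigma\rightarrow T_B$, and $\theta(g)$ is the class of the composite in $\pi_NQ=\QZ$.

The groups $\pi_iQ$ are finite for $i<N$, and the $(N-1)$-connected cover of $Q$ is $K(\QZ,N)$. Triangulate $T_B$ and pull back the Whitehead tower of $Q$. We get a fixed tower of principal simplicial fibrations with fibres $K(\pi_iQ,i-1)$, finite in each dimension, and an $N$-cocycle on the top stage. Lifting $\Sigma$ through one stage means solving a linear system $\delta x=c$ over $\pi_iQ$. It is solvable because $H^i(\Sigma;\pi_iQ)=0$. Lift to the top and evaluate the cocycle on $\Sigma$.

For the second statement, first check that the boundary of each $k$-simplex can be filled. If so, the labels of each $k$-simplex range over a torsor under $\pi$, subject to one affine equation for each $(k+1)$-simplex, and the higher labels are determined. So by linear algebra we find either that $f$ has no extension, or one extension $g_0$ and generators for the group $Z^k(M';\pi)$ of twisted cocycles, under which the extensions form a torsor.

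By Proposition \ref{gauss} it remains to show that $v\mapsto\theta(g_0+v)$ is quadratic. Use $g_0$ to regard $v$ as a section of the bundle $\Kk\rightarrow M'$ of pointed spaces $K(\pi,k)$. Three sections $v_1,v_2,v_3$ give a class in $\pi_d$ of the Thom spectrum over the fibre cube of $\Kk$. Let $p_i$ be the map which sets the $i$-th coordinate to zero. The third difference is obtained, up to sign, by applying to this class the idempotent $(1-p_1)(1-p_2)(1-p_3)$, then addition, then $\theta$. The idempotent projects onto the Thom spectrum of the fibrewise smash cube of $\Kk$. That spectrum has no homotopy below degree $3k>d$, so the third difference vanishes.
\eop

We also need vectors attached to manifolds with boundary. Let $Y$ be the manifold of a tiled ball. Two labelings $g,g'$ which agree on $\partial Y$ give maps from the ball to $Q$ which agree on its boundary. Let $\theta(g,g')\in\pi_NQ$ be their difference class. For each labeling $y$ of $\partial Y$ which extends over $Y$, choose an extension $g_y$. For a labeling $f$ of the $(k-1)$-skeleton of $Y$, define the vector $\psi(Y;f)$ by
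$$
\psi(Y;f)(y)=\sum e(\theta(g,g_y)),
$$
the sum being over the labelings $g$ which extend both $f$ and $y$. Difference classes are additive, and this has two consequences.
\newline
(V1)---For the double $DY$ we have $S(DY;f\cup f')=\langle\psi(Y;f),\psi(Y;f')\rangle$, both sides being zero when $f$ and $f'$ disagree on $\partial Y$. So this is a multiple of a Gram kernel, and any two of the vectors $\psi(Y;f)$ are proportional or orthogonal.
\newline
(V2)---Suppose the ball maps to a tiled sphere with manifold $M'$, respecting tiles and orientation and injectively on its interior. If $f$ labels the $(k-1)$-skeleton of $M'$, then $S(M';f)=\sum_y\psi(Y;f)(y)\,c(y)$, where $c$ depends only on the part of $f$ outside the interior of $Y$.

\subnumero{Finding the support}

Let $K$ be the $(k-1)$-skeleton of $M$, in the triangulation given by the tiles. We can evaluate $S(M;f)$ for each labeling $f$ of $K$. The problem is that its vanishing is a global condition on $f$, so we cannot impose it one simplex at a time.

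\begin{lemma}
\label{support}
A frame for $\{f:S(M;f)\neq0\}$ can be computed in polynomial time.
\end{lemma}
{\em Proof:}
Enlarge the box so that its outer cubes miss $M$, and order its cubes lexicographically. The union $Q_s$ of the first $s$ cubes is a ball. It meets the next cube in a union $E_s$ of facets through one vertex, which is an $(N-1)$-disc. Let $M_s$ be the manifold of $Q_s$, and let $R_s$ be the set of labelings $f$ of $K$ with $\psi(M_s;f)\neq0$.

By (V1), $f\in R_s$ exactly when $S(DM_s;f\cup f)\neq0$. So $R_s$ is closed by Lemma \ref{maltsev}, and membership can be tested by Lemma \ref{evaluate}. By (V2), applied to $Q_s$ inside the double of $Q_{s+1}$, we have $R_{s+1}\subset R_s$. The set $R_1$ consists of all labelings, and the last $R_s$ is the one we want. It is therefore enough to pass from a frame for $R_s$ to a frame for $R_{s+1}$.

Glue two copies of $Q_s$ along the closure of $\partial Q_s-E_s$. This gives a tiled ball $Q'$, with manifold $Y$. A labeling $f$ of $K$ labels the $(k-1)$-skeleton of $Y$ by folding. The boundary of $Y$ is the double of $M\cap E_s$, so it has bounded size. Thus the vectors $\psi(Y;f)$ lie in a space of bounded dimension. The double of $Q_s$ is obtained from $Q'$ by identifying the two copies of $E_s$. So by (V2), $\psi(Y;f)\neq0$ for $f\in R_s$.

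For $f,f'\in R_s$, write $f\sim f'$ if they agree on the part of $K$ in the next cube and $S(DY;f\cup f')\neq0$. By (V1), the second condition says that $\psi(Y;f)$ and $\psi(Y;f')$ are proportional, and when it fails they are orthogonal. Hence $\sim$ is an equivalence relation with a bounded number of classes. It is closed by Lemma \ref{maltsev}, and it can be tested by Lemma \ref{evaluate}.

The double of $Q_{s+1}$ is the union of $Q'$ with two copies of the next cube. So by (V2), $R_{s+1}$ is a union of classes. Now Lemma \ref{refine} applies.
\eop

\subnumero{Proof of Theorem \ref{main}(a)}

It remains to sum over the labelings of $K$, and here we follow the method of \cite{CaiChen}. List the simplices $\sigma_1,\ldots,\sigma_p$ of $K$ in order of increasing dimension, and let $K_t$ be the subcomplex formed by the first $t$ of them. Put $\Phi_t(x)=S(M;x)$ if $x\in\Lambda^t$ is a labeling of $K_t$, and $\Phi_t(x)=0$ otherwise. Then
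$$
\Phi_{t-1}(x)=\sum_{a\in\Lambda}\Phi_t(x,a),
$$
and by Lemma \ref{statesum} the number we want is $\Phi_0$. By descending induction we construct an evaluation routine for $\Phi_t$ and a frame for its support. Lemmas \ref{evaluate} and \ref{support} do this for $t=p$.

Suppose it is done for $t$. Let $R$ be the set of $x$ whose row $\Phi_t(x,\cdot)$ is nonzero. It is the projection of the support of $\Phi_t$, so we have a frame for it. Apply Lemma \ref{rows} to $K_{t-1}$ and the closed simplex $\overline\sigma_t$. It shows that any two rows are proportional or orthogonal. So proportionality is an equivalence relation $\sim$ on $R$ with at most $|\Lambda|$ classes. As a set of pairs, it is the support of the sum $S$ for $M\cup_{\overline\sigma_t}(-M)$, so it is closed by Lemma \ref{maltsev}. The support of $\Phi_{t-1}$ is a closed union of classes. Lemma \ref{refine} gives a frame for it, using polynomially many evaluations of $\Phi_t$.

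For each class, store a representative $x_0$, a label $a$ with $\Phi_t(x_0,a)\neq0$, and the ratio $\Phi_{t-1}(x_0)/\Phi_t(x_0,a)$. To evaluate $\Phi_{t-1}(x)$, return $0$ if $x\notin R$. Otherwise find the class of $x$, and return the stored ratio times $\Phi_t(x,a)$.

By the last sentence of Lemma \ref{refine}, finding the class needs no evaluation of $\Phi_t$. So the new routine calls the old one only once, and the running times add up rather than multiply. Every number which occurs is a sum of at most exponentially many roots of unity of fixed order, or a ratio of two such sums, so it has polynomial size. This completes the proof of Theorem \ref{main}.
\eop

\numero{The internal $\underline{Hom}$}
\label{internal}

We now let the source be any finitely presented $n$-category, and we no longer assume that the coefficients form a groupoid. There is no duality and no phase here, and the criterion is simple.

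A weak $n$-category $A$ is {\em finite} if it has finitely many objects up to equivalence and, inductively, all its $Hom$ categories are finite. A finite $0$-category is a finite set. We represent $A$ by its complete $n$-fold Segal space \cite{BSP}, whose terms are then $\pi$-finite. A {\em presentation} is a finite $(n+1)$-fold simplicial set $X$, regarded as an $n$-fold simplicial space. The derived mapping space $\Map(X,A)$ is the $n$-groupoid of objects of the internal $\underline{Hom}$ from the $n$-category generated by $X$ to $A$. It is $\pi$-finite. If $A$ is an $n$-groupoid, it is the space of maps to $A$ from the diagonal of $X$.

\begin{theorem}
\label{hom}
Let $A$ be a finite $n$-category. If $A$ is an $n$-groupoid all of whose components are $H$-spaces, then both $|\Map(X,A)|$ and the number of components of $\Map(X,A)$ can be computed in polynomial time from the presentation $X$. Otherwise both problems are $\#P$-hard.
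\end{theorem}

\begin{lemma}
\label{corner}
Suppose $K\rightarrow Y\leftarrow K'$ are presentations, and the image of $\pi_0\Map(Y,A)$ in $\pi_0\Map(K,A)\times\pi_0\Map(K',A)$ contains $(f,g)$, $(f',g)$ and $(f,g')$ but not $(f',g')$. Then both problems are $\#P$-hard.
\end{lemma}
{\em Proof:}
Given a graph $\Gamma$, put a copy of $K$ at each vertex, a copy of $K'$ at the midpoint of each edge, and a copy of $Y$ on each half-edge. Let $X_\Gamma$ be the homotopy colimit, built with mapping cylinders. Let $C(u,v)$ be the homotopy fibre of $\Map(Y,A)$ at a pair $(u,v)$.

By Fubini's formula, $|\Map(X_\Gamma,A)|$ has the form considered in Proposition \ref{BG}. The matrix $H$ is that of the inner products of the rows of $|C(u,v)|$, with positive weights on the columns. The rows $f$ and $f'$ are neither orthogonal nor proportional, so the proposition applies.

The components of $\Map(X_\Gamma,A)$ lying over given classes at the vertices and midpoints are the orbits, on the product of the sets $\pi_0C(u,v)$, of the product of the fundamental groups of these classes. So Burnside's lemma expresses their number in the same form. The rows are now indexed by pairs $(u,\gamma)$ with $\gamma\in\pi_1(\Map(K,A),u)$, and the columns by similar pairs $(v,\delta)$. The weights are the inverse orders of the fundamental groups, and the entry is the number of fixed points of $(\gamma,\delta)$ on $\pi_0C(u,v)$. The rows $(f,1)$ and $(f',1)$ are again neither orthogonal nor proportional.
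\eop

{\em Proof of Theorem \ref{hom}:}
Suppose first that $A$ is not a groupoid. Then for some $j$ there is a $j$-morphism $u:x\rightarrow y$ with no left inverse up to equivalence, since a category in which all arrows have left inverses is a groupoid. Let $Y$ be the multisimplex of index $(1,\ldots,1,2)$, of length $j$, which represents a composable pair of $j$-morphisms. Let $K$ represent the first of the pair and $K'$ the composite. The pairs $(1_x,u)$, $(u,u)$ and $(1_x,1_x)$ occur, and $(u,1_x)$ does not. So Lemma \ref{corner} applies.

Next suppose $A$ is a groupoid with a component $A_0$ which is not an $H$-space. Choose a finite pointed simplicial set $P$ with an $(n+1)$-connected map $\iota:P\rightarrow A_0$. Let $Y=P\times P$, and let $K,K'$ be its axes. The constant map and the two projections give the pairs $(*,*)$, $(\iota,*)$ and $(*,\iota)$. The pair $(\iota,\iota)$ would give a map $A_0\times A_0\rightarrow A_0$ which is an equivalence on each axis. Composing with inverses of these equivalences would make $A_0$ an $H$-space. So Lemma \ref{corner} applies again.

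For the algorithm we may suppose that $A$ is a connected $H$-space, by treating the components of $X$ and of $A$ separately. Replace $X$ by the $(n+1)$-skeleton of its diagonal, regarded as a $\Delta$-complex. Take $A$ to be a minimal Kan complex, with a multiplication having a strict unit $1$. The map $(a,b)\mapsto(a,ab)$ is an equivalence of minimal complexes, hence an isomorphism. So there is a simplicial left division, and $\varphi(a,b,c)=a\,(b\backslash c)$ is a Mal'tsev operation commuting with faces. As in \S\ref{frames} we compute a frame for the set $R$ of labelings of $X$.

Left multiplication by an element of $R$ permutes $R$ and acts coordinatewise. So the number of possible $i$-th coordinates, given the earlier ones, does not depend on the earlier ones. It is the number of forks $(i,1,b)$. The product of these numbers is $|R|$, and Lemma \ref{statesum} gives $|\Map(X,A)|$. Finally, translation shows that all components of $\Map(X,A)$ are equivalent. Hence their number is $|\Map(X,A)|\cdot|\Map(X,\Omega A)|$, and the components of $\Omega A$ are again $H$-spaces.
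\eop

\numero{Explicit criteria on manifolds}
\label{examples}

We return to $Z_{A,\omega}$ on closed manifolds of dimension $d\geq4$. If $A$ is connected with no homotopy above degree $n$, and $d\geq2n+2$, then $n<k$ and the theory is already reduced.

\begin{corollary}
\label{Hspace}
Let $A$ be a connected finite $n$-groupoid, and suppose $d\geq2n+2$. If $A$ is not an $H$-space, then $Z_{A,\omega}$ is $\#P$-hard for every $\omega$. If $A$ is an $H$-space, then $Z_{A,0}$ is computable in polynomial time on all triangulations.
\end{corollary}
{\em Proof:}
The second statement follows from Theorem \ref{hom}. For the first, take $A$ minimal, and let $X$ be the $k$-skeleton of $A\times A$, with trivial bundle and $\rho=0$. Let $K,K'$ be the $(k-1)$-skeleta of the axes. If the theory were balanced, then Lemma \ref{rows}, applied to the constant map and the two projections, would give a map $X\rightarrow A$ which is the inclusion on both $K$ and $K'$. Since $n<k$, it would extend to $A\times A$ and be an equivalence on each axis. So the theory is not balanced, and Theorem \ref{main}(b) applies.
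\eop

For $\pi$ abelian and $A=K(\pi,n)$, call $\omega$ {\em quadratic} if the function $q_M(x)=\langle x^*\omega,[M]\rangle$ on $H^n(M;\pi)$ is quadratic for every closed $d$-manifold $M$. This is a condition on the finitely generated bordism group of $K(\pi^3,n)$. It is automatic if $d<3n$, by the argument at the end of the proof of Lemma \ref{evaluate}.

\begin{corollary}
\label{EM}
Let $A=K(\pi,n)$ with $\pi$ finite and $n\geq1$, and let $d\geq4$. If $\pi$ is abelian and $\omega$ is quadratic, then $Z_{A,\omega}$ is computable in polynomial time on all triangulations. Otherwise it is $\#P$-hard.
\end{corollary}
{\em Proof:}
In the quadratic case, the state sum is a Gauss sum over the group of $n$-cocycles, and Proposition \ref{gauss} applies. The nonabelian case is covered by Corollary \ref{Hspace}.

Suppose then that $\pi$ is abelian and $q=q_M$ is not quadratic for some $M$. Then $d\geq3n$, and with $d\geq4$ this gives $n<k$, so the theory is reduced. Write $\Delta_v$ for the difference operator, and choose $v_1,v_2,v_3$ with $\Delta_{v_1}\Delta_{v_2}\Delta_{v_3}q(0)\neq0$. Put $H=\pi^3$ and $V=\Hom(H,\pi)$. The class $v=(v_1,v_2,v_3)\in H^n(M;H)$ gives a homomorphism $V\rightarrow H^n(M;\pi)$, which we suppress from the notation. Let $Y=BSPL\times K(H^5,n)$, and write the elements of
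$$
H^n(Y;\pi)=H^n(BSPL;\pi)\oplus V^5
$$
as $(l;x,x',y,a,b)$. Map eight copies of $\pm M$ to $Y$, using the normal bundle and suitable copies of $v$ in the five coordinates, so that the total action is
$$
\Delta_a\Delta_bq(l+y+x)-\Delta_a\Delta_bq(l+y+x').
$$
Choose a model of $Y$ with finite skeleta. Attach its $k$-skeleton to these manifolds by the mapping cylinder of their $(k-1)$-skeleta. The result $X$ is admissible, and $X\rightarrow Y$ is $k$-connected. So $X$ has the same fields as $Y$.

Let $K$ be a wedge of $n$-spheres, one for each member of a set of generators of $H$. Attach it to $X$ twice by mapping cylinders, along the coordinates of $x$ and of $x'$. The resulting kernel vanishes except on the fields coming from $V$. There $G(x,x')$ is, up to a positive constant, the mean over $l,y,a,b$ of $e$ of the displayed action. This is visibly a Gram kernel, and its diagonal entries are $1$.

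For fixed $l$, the mean over $y,a,b$ is the fourth power of the Gowers $U^2$ norm \cite{Gowers} of the function $y\mapsto e(q(l+y+x)-q(l+y+x'))$. That is the sum of the fourth powers of the absolute values of its Fourier coefficients, so it is strictly positive. If $x-x'$ maps to $v_1$, then some term of the mean differs from $1$. For such a pair $0<G(x,x')<1$, and the theory is not balanced.
\eop

It is natural to ask whether these two corollaries have a common generalization: is a reduced theory balanced exactly when its low fields have a fibrewise Mal'tsev operation for which the action is quadratic, in a suitable sense? Lemma \ref{maltsev} provides the operation, but we have not proved the statement about the action.

\end{document}
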